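\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Master Theorems for Hyperbolic Polynomials]{P\'olya-Schur Master Theorems for Hyperbolic Polynomials in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

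\begin{abstract}
We determine all linear maps that preserve hyperbolicity in the sense of G\aa rding, for forms of any degree in any number of variables. Apart from two explicit degenerate families, such a map is a linear substitution followed by an operator whose symbol is a hyperbolic form in one more variable. Moreover, it suffices to test a map on products of linear forms. We deduce algebraic and transcendental characterizations of the linear preservers of real zero polynomials. For polynomials with no zeros in the tube over a Lorentz cone or a cone of positive definite matrices, we show that the symbol criterion of Borcea and Br\"and\'en is false. We find the correct criterion for second order differential operators: the symbol must be stable and its principal part must be separable.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A real form $f$ is \emph{hyperbolic} with respect to a vector $e$ if $f(e)\neq0$ and $t\mapsto f(X+te)$ has only real zeros for every real $X$. This notion comes from the Cauchy problem for partial differential equations \cite{G}. It is the affinely invariant extension of real-rootedness to several variables, and it underlies hyperbolic programming and the study of linear matrix inequalities \cite{HV}. In several variables the question raised by Laguerre and by P\'olya and Schur \cite{PS} therefore reads as follows.

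\begin{problem}\label{pb1}
Describe the linear maps between two spaces of forms that send every form which is hyperbolic with respect to a given vector to a form which is hyperbolic with respect to a given vector, or to $0$.
\end{problem}

One may also prescribe an open cone of directions. If $K$ is an open convex cone, a complex polynomial is called \emph{$K$-stable} if it has no zero $z$ with $\Im z\in K$.

\begin{problem}\label{pb2}
Describe the linear operators that send every $K$-stable polynomial to a $K$-stable polynomial or to $0$.
\end{problem}

In this paper we solve Problem~\ref{pb1} completely, both in fixed and in unbounded degree. We also solve Problem~\ref{pb2} for second order differential operators on the Lorentz cones, the cones of positive definite matrices, and their products. We do not solve Problem~\ref{pb2} for operators of higher order.

Let us recall what is known. Borcea and Br\"and\'en \cite{BB1} classified the linear preservers of real-rootedness in one variable. Up to operators of small rank, these are the operators whose \emph{symbol}, a function of two variables, is stable. The univariate theory was carried to open circular domains in \cite{M}, to strips in \cite{BC} and, for operators that also preserve real-rootedness, to intervals in \cite{L}. In several variables, Problem~\ref{pb2} was solved for the positive orthant in \cite{BB2,BB3}, again by a symbol criterion. The corresponding one-parameter semigroups were recently classified by Wei \cite{Wei}. These multivariate results treat the variables one at a time, and they depend on the domain being a product of circular domains.

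Without such a product structure we know only of particular constructions. For Problem~\ref{pb1} these include linear substitutions, differentiation in the direction $e$, and the operators $f\mapsto f+\ell\,\partial_ef$ of Nuij \cite{N}, whose higher order versions were studied by Kurdyka and Paunescu \cite{KP}. J\"orgens and Theobald \cite{JT} asked how far the theory of stability preservers extends to general cones. Several preservers, including a conic Lieb--Sokal lemma, were then found in \cite{CGT}. The difficulty of the non-product case is already visible in the Lee--Yang theorem of Lieb and Sokal \cite{LS}, which needs an anisotropy condition for spins with three or more components.

In \S\ref{ss21} we state the solution of Problem~\ref{pb1} for forms. Its main content is that a non-degenerate preserver computes each plane section of the output from a single plane section of the input, and that this section depends linearly on the first one. The univariate theorem of \cite{BB1}, on which our proof relies, then supplies the symbol. In \S\ref{ss22} we pass to unbounded degree and obtain a transcendental characterization. In \S\ref{ss23} we turn to Problem~\ref{pb2}, where a stable symbol is no longer sufficient. The proofs are given in \S\ref{s3}, and \S\ref{s4} lists what remains open.

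\section{Main Results}\label{s2}

\subsection{Preservers of Hyperbolic Forms}\label{ss21}

We choose coordinates in which the distinguished vector is the last coordinate vector.

\begin{notation}
Let $\VV_{n,d}$ be the space of real forms of degree $d$ in the variables $(x,t)=(x_1,\ldots,x_n,t)$. We write $f\in\VV_{n,d}$ as
$$
f(x,t)=\sum_{k=0}^d f_k(x)\,t^{d-k},
$$
where $f_k$ is a form of degree $k$. Thus $f$ is \emph{hyperbolic} if $f_0\neq0$ and $f(x,\cdot)$ has only real zeros for every $x\in\RR^n$. A form $\prod_{j=1}^d(t+u_j\cdot x)$ with $u_1,\ldots,u_d\in\RR^n$ is called \emph{split}. The variables of the target space $\VV_{m,D}$ are denoted by $(y,t)$.
\end{notation}

\begin{definition}
A real form $S(y,t,w)$ is \emph{monotone} if it is hyperbolic, with $t$ as the distinguished variable, and $S(0,t,1)\neq0$ for all $t>0$.
\end{definition}

The last condition says that the $w$-direction lies in the closed hyperbolicity cone of $S$. An example is $\det(tI+B(y)+wC)$, where $B(y)$ is a symmetric matrix depending linearly on $y$ and $C$ is positive semi-definite.

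\begin{theorem}\label{main}
Let $n,m,d,D\geq1$ and let $T:\VV_{n,d}\to\VV_{m,D}$ be linear. The following are equivalent:
\begin{itemize}
\item[(i)] $T$ sends every hyperbolic form to a hyperbolic form or to $0$.
\item[(ii)] $T$ sends every split form to a hyperbolic form or to $0$.
\item[(iii)] One of the following holds.
\begin{itemize}
\item[(a)] $Tf=\alpha(f)P$, where $\alpha$ is a linear functional and $P$ is hyperbolic.
\item[(b)] $Tf=f_0P+\lambda(f)Q$, where $\lambda$ is a linear map from $\VV_{n,d}$ to the linear forms in $y$, and $P(y,t)+wQ(y,t)$ is a hyperbolic form of degree $D$.
\item[(c)] There is a linear map $A:\RR^m\to\RR^n$ such that
\begin{equation}\label{eq-c}
Tf(y,t)=\sum_{k=0}^d G_k(y,t)\,f_k(Ay),
\end{equation}
where the \emph{symbol}
$$
S(y,t,w)=\sum_{k=0}^d\binom dk G_k(y,t)\,w^k
$$
is a monotone form of degree $D$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
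The split forms have dimension $nd$, while the hyperbolic forms have non-empty interior in a space of dimension $\binom{n+d}{d}$ \cite{N}. So (ii) involves only a very thin subset of the forms in (i).
\end{remark}

\begin{remark}
The symbols
$$
(t+w)^d,\qquad d(t+w)^{d-1},\qquad (t+w)^{d-1}\big(t+w+d\,\ell(y)\big)
$$
give, respectively, the linear substitutions, the derivative $\partial_t$ and Nuij's operator $1+\ell\,\partial_t$. More generally, every hyperbolic form with a marked direction in its closed hyperbolicity cone is the symbol of a preserver, provided its degree in that direction is at most $d$.
\end{remark}

\subsection{Preservers of Real Zero Polynomials}\label{ss22}

To treat all degrees at once we set $t=1$. Following \cite{HV}, $p\in\RR[x_1,\ldots,x_n]$ is a \emph{real zero polynomial} if $p(0)\neq0$ and $s\mapsto p(sx)$ has only real zeros for every $x\in\RR^n$. Equivalently, $t^dp(x/t)$ is hyperbolic for some, and then for every, $d\geq\deg p$. We write $p_k$ for the homogeneous component of $p$ of degree $k$.

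\begin{notation}
A real zero polynomial $S(y,w)$ is \emph{monotone} if $S(0,w)\neq0$ for $w>0$, that is, if its homogenizations are monotone. Let $\MM_m$ be the class of entire functions $\Phi(y,w)$ on $\CC^{m+1}$ with $\Phi(0,0)\neq0$ that are locally uniform limits of monotone real zero polynomials.
\end{notation}

\begin{theorem}[Algebraic and Transcendental Characterizations]\label{rz}
A linear map $T:\RR[x_1,\ldots,x_n]\to\RR[y_1,\ldots,y_m]$ sends every real zero polynomial to a real zero polynomial or to $0$ if and only if one of the following holds.
\begin{itemize}
\item[(a)] $Tp=\alpha(p)P$, where $\alpha$ is a linear functional and $P$ is a real zero polynomial.
\item[(b)] $Tp=p(0)P+\lambda(p)Q$, where $\lambda$ is a linear map to the linear forms in $y$, and $P(y)+wQ(y)$ is a real zero polynomial.
\item[(c)] $Tp(y)=\sum_k G_k(y)\,p_k(Ay)$, where $A:\RR^m\to\RR^n$ is linear, the $G_k$ are real polynomials, and
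$$
\Phi(y,w)=\sum_{k=0}^\infty G_k(y)\frac{w^k}{k!}\in\MM_m .
$$
\end{itemize}
Furthermore, $\Phi\in\MM_m$ if and only if $S_d(y,w)=\sum_{k=0}^d\binom dkG_k(y)w^k$ is a monotone real zero polynomial for every $d$.
\end{theorem}

For diagonal operators this gives a direct analog of the theorem of P\'olya and Schur. Recall that $(\mu_k)$ is a \emph{multiplier sequence} if $s^k\mapsto\mu_ks^k$ preserves real-rootedness.

\begin{corollary}\label{diag}
Let $T(x^\alpha)=\gamma_\alpha x^\alpha$ define an operator on $\RR[x_1,\ldots,x_n]$ of rank greater than one. Then $T$ sends every real zero polynomial to a real zero polynomial or to $0$ if and only if $\gamma_\alpha=\mu_{|\alpha|}\,a^\alpha$ for some $a\in\RR^n$ and some multiplier sequence $(\mu_k)$ with $\mu_0\neq0$.
\end{corollary}

\subsection{Preservers of Stability with Respect to a Cone}\label{ss23}

Let $E$ be a finite-dimensional real vector space, and let $K\subset E$ be a non-empty open convex cone whose closure contains no line. Let $K^*\subset E^*$ be the interior of the dual cone. We call $K$ \emph{classical} if it is a finite product of half-lines, Lorentz cones $\{z_0>(z_1^2+\cdots+z_m^2)^{1/2}\}$, and cones of positive definite real symmetric or complex Hermitian matrices.

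\begin{definition}
A quadratic form on $E^*$ is \emph{$K$-separable} if it is a finite sum of products $\ip{\xi}{u}\ip{\xi}{u'}$ with $u,u'\in\overline K$.
\end{definition}

For Hermitian matrices this is separability in the sense of quantum information theory \cite{We}.

The \emph{symbol} of a differential operator $T=\sum_\alpha a_\alpha(z)\partial^\alpha$ with complex polynomial coefficients is
$$
G(z,\xi)=e^{\ip{\xi}{z}}\,T\big(e^{-\ip{\xi}{z}}\big)=\sum_\alpha a_\alpha(z)(-\xi)^\alpha .
$$
We say that $T$ \emph{preserves $K$-stability} if it sends every $K$-stable polynomial to a $K$-stable polynomial or to $0$. When $K$ is an orthant, a non-zero $T$ has this property exactly when $G$ is $K\times K^*$-stable \cite{BB3}.

\begin{theorem}\label{cone}
Let $K$ be a classical cone, and let $T$ be a differential operator of order two with polynomial coefficients. Then $T$ preserves $K$-stability if and only if
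\begin{itemize}
\item[(a)] its symbol $G$ is $K\times K^*$-stable, and
\item[(b)] the part of $G$ of degree two in $\xi$ equals $a(z)L(\xi)$, where $a$ is a polynomial and $L$ is $K$-separable.
\end{itemize}
Conditions {\rm (a)} and {\rm (b)} are sufficient for every $K$, classical or not.
\end{theorem}

For an orthant, (b) follows from (a). For the other classical cones it is an additional restriction.

\begin{corollary}\label{thresholds}
Let $\eps\in\RR$.
\begin{itemize}
\item[(i)] For the Lorentz cone in $\RR^{1+m}$, the operator $\partial_0^2-\eps(\partial_1^2+\cdots+\partial_m^2)$ preserves stability if and only if $0\leq\eps\leq1/m$.
\item[(ii)] For the cone of positive definite Hermitian $r\times r$ matrices, $r\geq2$, the operator with symbol $(\tr\xi)^2-\eps\tr(\xi^2)$ preserves stability if and only if $0\leq\eps\leq1/r$.
\end{itemize}
In both cases the symbol is stable for all $0\leq\eps\leq1$.
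\end{corollary}

\begin{remark}
In particular, for $m\geq2$ the wave operator $\Box$ has a stable symbol but does not preserve stability. Here is an explicit example. Let $q(z)=z_0^2-z_1^2-\cdots-z_m^2$ and $e=(1,0,\ldots,0)$. The polynomial $q(z-e)q(z+e)$ is stable, but
$$
\Box\big[q(z-e)q(z+e)\big]=4(m+3)\,q(z)+4(m-1)
$$
vanishes at $z=i\sqrt{(m-1)/(m+3)}\,e$.

On a product of two Lorentz cones, the form $\sum_{j=0}^mJ_j\xi_j\xi_j'$ is separable exactly when $J_0\geq\sum_{j\geq1}|J_j|$. This is the anisotropy condition of \cite{LS}.
\end{remark}

\section{Proofs of the Main Results}\label{s3}

\subsection{Hyperbolic Forms}\label{ss31}

Let $H$ be the open upper half-plane. A polynomial is \emph{stable} if it does not vanish when all its variables lie in $H$. It is \emph{real stable} if it also has real coefficients. We use Hurwitz' theorem in the following form: a locally uniform limit of zero-free holomorphic functions on a connected open set is zero-free or identically zero. We also need four known results.

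\begin{itemize}
\item[(K1)] \cite[Theorem 2]{BB1} Let $U$ be a linear map from the real polynomials in $t$ of degree at most $d$ to $\RR[t]$. If $U[(t+w)^d]$ is real stable, then $U$ sends real-rooted polynomials to real-rooted polynomials or to $0$. Conversely, if $U$ has this property and has rank at least three, then $U[(t+w)^d]$ or $U[(t-w)^d]$ is real stable.
\item[(K2)] \cite[Theorem 6]{BB1} If $U:\CC[t]\to\CC[t]$ has rank at least two and sends stable polynomials to stable polynomials or to $0$, then $U(e^{-tw})$ is a locally uniform limit of stable polynomials in $(t,w)$.
\item[(K3)] \cite{G} If a form $S$ is hyperbolic with respect to $e$, and $v$ is a real vector with $S(v+se)\neq0$ for all $s\geq0$, then $S(X+iv)\neq0$ for all real $X$.
\item[(K4)] (Obreschkoff, see \cite{RS}) If all non-zero real linear combinations of two real polynomials are real-rooted, then the zeros of the two polynomials interlace.
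\end{itemize}

\begin{lemma}\label{monotone}
A real form $S(y,t,w)$ with $S(0,1,0)\neq0$ is monotone if and only if $S(y,\cdot,\cdot)$ is real stable for every real $y$.
\end{lemma}

\begin{proof}
If $S$ is monotone, then (K3) applies to every $v=(0,a,b)$ with $a,b>0$. This gives stability.

Conversely, assume stability. Letting $w$ tend to the real axis, we see that $S(y,\cdot,w)$ is real-rooted for all real $y$ and $w$. For $t>0$ the number $S(0,t,1)$ is a non-zero multiple of $S(0,it,i)$, which is non-zero.
\end{proof}

\begin{lemma}\label{lipschitz}
Let $\Sigma(t,w)=t^D+c(w)t^{D-1}+\cdots$ be real stable. Then $c(w)=c(0)+\kappa w$ with $\kappa\geq0$. For real $w$ the zeros $r_1(w)\leq\cdots\leq r_D(w)$ of $\Sigma(\cdot,w)$ are real and satisfy $|r_j(w)-r_j(0)|\leq\kappa|w|$.
\end{lemma}

\begin{proof}
For $w\in H$ all zeros of $\Sigma(\cdot,w)$ lie in the closed lower half-plane. So the real polynomial $c$ satisfies $\Im c\geq0$ on $H$, which forces it to have the stated form. By continuity and conjugation, the zeros are real when $w$ is real.

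Each $r_j$ is continuous, and outside a finite set it extends locally to a holomorphic function. The inequality $\Im r_j(w+i\eps)\leq0$ then gives $r_j'(w)\leq0$. Since $\sum_jr_j'=-\kappa$, every $r_j$ is $\kappa$-Lipschitz.
\end{proof}

\begin{lemma}\label{gap}
Let $P\in\RR[t]$ be monic of degree $D$, and let $Q\in\RR[t]$ have degree at most $D-2$. If $P+sQ$ is real-rooted for all $s\in\RR$, then $Q=0$.
\end{lemma}

\begin{proof}
By Newton's identities, the sum of the squares of the zeros of $P+sQ$ is an affine function of $s$. It is non-negative, hence constant. So the zeros of $P+sQ$, and with them its coefficients, are bounded in $s$.
\end{proof}

\begin{notation}
Let $\UU=\{f\in\VV_{n,d}:f_0=0\}$ and $\ell_u=t+u\cdot x$. For $T:\VV_{n,d}\to\VV_{m,D}$ and $y\in\RR^m$, put $T_yf=Tf(y,\cdot)\in\RR[t]$. Set
$$
M(u_1,\ldots,u_d)=T(\ell_{u_1}\cdots\ell_{u_d}).
$$
This map is symmetric and is affine in each $u_j$. The split forms span $\VV_{n,d}$, since the coefficients of $\ell_u^d$, viewed as a polynomial in $u$, are non-zero multiples of all the monomials. Consequently the forms $(v\cdot x)\ell_{u_2}\cdots\ell_{u_d}$ span $\UU$.
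\end{notation}

\begin{lemma}\label{normal}
Suppose that $T$ satisfies {\rm (ii)} of Theorem~\ref{main}. Then either $T$ is of type {\rm (a)}, or there is a constant $c\neq0$ such that $Tf(0,1)=cf_0$ for all $f$.
\end{lemma}

\begin{proof}
Let $\alpha(u)$ be the value of the form $M(u)$ at $(0,1)$. By (ii), $\alpha(u)=0$ implies $M(u)=0$. If $\alpha$ is constant, then either $T=0$ or the second alternative holds, because the split forms span.

Suppose that $\alpha$ is not constant. By symmetry it depends on $u_1$. For generic $u_2,\ldots,u_d$, the affine map $u_1\mapsto M(u)$ vanishes on the hyperplane $\alpha=0$. Hence the rational function $M/\alpha$ does not depend on $u_1$. By symmetry it depends on no $u_j$, so it is a fixed hyperbolic form $P$. Then $Tf=Tf(0,1)P$ for all $f$.
\end{proof}

In the second case we divide $T$ by $c$ and call it \emph{normalized}. For a normalized $T$ and a split form $f$, the polynomial $T_yf$ is monic, real-rooted and of degree $D$. The next proposition is the key step.

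\begin{proposition}\label{fibre}
Let $T$ satisfy {\rm (ii)} and be normalized, and let $y\in\RR^m$. Then at least one of the following holds.
\begin{itemize}
\item[(1)] $T_y(\UU)=\{0\}$, or $T_y(\UU)=\RR q$ for a monic polynomial $q$ of degree $D-1$ such that $T_y(t^d)+sq$ is real-rooted for all $s\in\RR$.
\item[(2)] There is a non-zero $x_y\in\RR^n$ such that $T_yf$ depends only on the polynomial $f(x_y,\cdot)$.
\end{itemize}
\end{proposition}

\begin{proof}
For $u'=(u_2,\ldots,u_d)$ define a linear map $N(u'):\RR^n\to\RR[t]$ by
$$
N(u')v=T_y\big((v\cdot x)\ell_{u_2}\cdots\ell_{u_d}\big).
$$
Its values have degree at most $D-1$. For all real $s$, the polynomial
\begin{equation}\label{pencil}
T_y(\ell_{sv}\ell_{u_2}\cdots\ell_{u_d})=T_y(t\,\ell_{u_2}\cdots\ell_{u_d})+sN(u')v
\end{equation}
is monic and real-rooted. By Lemma~\ref{gap}, $N(u')v$ vanishes as soon as its coefficient of $t^{D-1}$ does. Hence $N(u')$ has rank at most one for every $u'$.

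If $N$ is identically zero, then $T_y(\UU)=\{0\}$. Otherwise $N$ is a matrix of rank one over the unique factorization domain $\RR[u']$. By Gauss' lemma,
$$
N(u')v=\big(v\cdot\nu(u')\big)\,q(u'),
$$
where $\nu$ and $q$ are polynomial maps with values in $\RR^n$ and $\RR[t]$ respectively, and the entries of $\nu$ have no common factor. The vector $\nu$ is unique up to a constant. Since $N$ is symmetric in $u_2,\ldots,u_d$, the degree of $\nu$ in the block of variables $u_j$ is the same for all $j\geq2$. The degrees of $\nu$ and $q$ in $u_j$ add up to at most one. Therefore $\nu$ or $q$ is constant.

If $q$ is constant, then $T_y(\UU)=\RR q$. By the first paragraph $q$ has degree exactly $D-1$, and we may take it monic. Choose $u'$ and $v$ with $N(u')v\neq0$. Since $t\,\ell_{u_2}\cdots\ell_{u_d}-t^d\in\UU$, the pencil \eqref{pencil} consists of all the polynomials $T_y(t^d)+sq$. This is (1).

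If $\nu$ is constant, put $x_y=\nu$. Then $T_y\big((v\cdot x)g\big)=0$ for all $v\perp x_y$ and all $g\in\VV_{n,d-1}$. These products span the space of forms $f$ with $f(x_y,\cdot)=0$. This is (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (i) $\Rightarrow$ (ii) is trivial.

\medskip

(iii) $\Rightarrow$ (i). Let $f$ be hyperbolic. Type (a) is clear. For type (b), $Tf/f_0$ is obtained from $P+wQ$ by substituting a real linear form in $y$ for $w$, so it is hyperbolic.

For type (c), fix $y$ and let $U_y$ be the map $t^{d-k}\mapsto G_k(y,t)$. Then $U_y[(t+w)^d]=S(y,t,w)$ is real stable by Lemma~\ref{monotone}. By (K1), $T_yf=U_y[f(Ay,\cdot)]$ is real-rooted or zero. Moreover $Tf(0,1)=S(0,1,0)f_0\neq0$. So $Tf$ is hyperbolic.

\medskip

(ii) $\Rightarrow$ (iii). We may assume that $T$ has rank greater than one and, by Lemma~\ref{normal}, that it is normalized. Put $P=T(t^d)$. For $f\in\UU$ let $\lambda(f)$ be the coefficient of $t^{D-1}$ in $Tf$, which is a linear form in $y$. Extend $\lambda$ to $\VV_{n,d}$ by $\lambda(t^d)=0$. The set
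$$
Y=\{y\in\RR^m:\dim T_y(\UU)\geq2\}
$$
is the complement of an algebraic set, so it is either empty or dense.

We will use the following observation twice. If $\ell(y)$ is a non-zero linear form, $F(y,t)$ is a polynomial, and $F/\ell^k$ is bounded on the bounded subsets of some dense set, then $\ell^k$ divides $F$.

\medskip

\emph{Case 1: $Y$ is empty.} The space $T_y(\UU)$ is spanned by polynomials $N(u')v$. So whenever it is non-zero, the proof of Proposition~\ref{fibre} shows that (1) holds, with some monic polynomial $q_y$. For $f\in\UU$ we then have $T_yf=\lambda(f)(y)\,q_y$.

Choose $f^*\in\UU$ with $Tf^*\neq0$. Then $\lambda(f^*)\neq0$. Put $Q=Tf^*/\lambda(f^*)$, so that $Q(y,\cdot)=q_y$ wherever $\lambda(f^*)(y)\neq0$. By (K4), the zeros of $q_y$ lie between the extreme zeros of the monic polynomial $P(y,\cdot)$. Hence $Q$ is bounded on bounded sets, and so it is a form of degree $D-1$ with $Q(0,1)=1$.

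By continuity, $Tf=f_0P+\lambda(f)Q$ for all $f$, and $P+wQ$ is real-rooted in $t$ for all real $y$ and $w$. Thus $T$ is of type (b).

\medskip

\emph{Case 2: $Y$ is dense.} Let $y\in Y$. By Proposition~\ref{fibre} we have $T_yf=U_y[f(x_y,\cdot)]$ for a linear map $U_y$ on the polynomials of degree at most $d$. This map has rank at least three, since $T_y(t^d)\notin T_y(\UU)$.

Every monic real-rooted polynomial of degree $d$ equals $f(x_y,\cdot)$ for some split $f$. Every real-rooted polynomial of degree at most $d$ is a limit of multiples of such polynomials. Hence $U_y$ preserves real-rootedness, and (K1) applies to it.

Put $G_k(y,t)=U_y(t^{d-k})$ and $\Sigma_y(t,w)=U_y[(t+w)^d]$. Replacing $x_y$ by $sx_y$, with $s\neq0$, replaces $\Sigma_y(t,w)$ by $\Sigma_y(t,w/s)$. By (K1) we may therefore assume that $\Sigma_y$ is real stable. It is monic of degree $D$ in $t$. The constant $\kappa$ of Lemma~\ref{lipschitz} is positive, for otherwise $\Sigma_y$ would not depend on $w$ and $U_y$ would have rank one. Rescaling $x_y$ by a positive number, we arrange that $\kappa=d$. This means that the coefficient of $t^{D-1}$ in $G_1(y,t)$ is $1$. We now have
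\begin{equation}\label{onY}
Tf(y,t)=\sum_{k=0}^dG_k(y,t)\,f_k(x_y),\qquad y\in Y.
\end{equation}
Take $f=x_it^{d-1}$ and compare the coefficients of $t^{D-1}$. We get $x_y=Ay$, where $A$ is the linear map given by
\begin{equation}\label{defA}
(Ay)_i=\lambda(x_it^{d-1})(y),\qquad 1\leq i\leq n.
\end{equation}
In particular $A\neq0$.

Choose $i$ such that $\ell(y)=(Ay)_i$ is not the zero form. By \eqref{onY},
$$
G_k=T(x_i^kt^{d-k})/\ell^k\qquad\text{on }Y\cap\{\ell\neq0\}.
$$
By Lemma~\ref{lipschitz}, the zeros of $\Sigma_y(\cdot,w)$ are within distance $d|w|$ of those of $P(y,\cdot)$. So the $G_k$ are bounded on bounded sets. Therefore $G_k$ extends to a form of degree $D-k$, which is zero if $k>D$.

By continuity, \eqref{onY} gives \eqref{eq-c}. We have $S(0,1,0)=1$, and by Hurwitz' theorem $S(y,\cdot,\cdot)$ is real stable for every real $y$. So $S$ is monotone by Lemma~\ref{monotone}, and $T$ is of type (c).
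\end{proof}

\subsection{The Transcendental Characterization}\label{ss32}

The first lemma is a version of the classical normal family argument for real-rooted polynomials.

\begin{lemma}\label{montel}
A sequence of real zero polynomials that take the value $1$ at the origin, and that converges coefficientwise, converges locally uniformly.
\end{lemma}

\begin{proof}
Let $F=\sum_kF_k$ be a member of the sequence, split into homogeneous components, and let $X$ be a real unit vector. Then $F(sX)=\prod_j(1+a_js)$ with real $a_j$, and
$$
\sum_j a_j=F_1(X),\qquad \sum_j a_j^2=F_1(X)^2-2F_2(X).
$$
Since $|(1+\zeta)e^{-\zeta}|\leq e^{|\zeta|^2/2}$ for $\zeta\in\CC$, we get $|F(sX)|\leq e^{C|s|+C|s|^2}$ for all $s\in\CC$. Here $C$ is independent of $F$ and $X$.

By Cauchy's estimates, $|F_k(X)|\leq\delta_k^k$ for $k\geq1$, where $\delta_k\to0$ is independent of $F$ and $X$. The polarization inequality then gives $|F_k(Z)|\leq(2e\delta_k|Z|)^k$ for complex $Z$. So the sequence is locally bounded, and Montel's theorem applies.
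\end{proof}

\begin{lemma}\label{jensen}
Let $G_k$, $S_d$ and $\Phi$ be as in Theorem~\ref{rz}. If $S_d$ is a monotone real zero polynomial for infinitely many $d$, then $\Phi\in\MM_m$. If $\Phi\in\MM_m$, then $S_d$ is a monotone real zero polynomial for all $d$.
\end{lemma}

\begin{proof}
The polynomials $S_d(y,w/d)$ all take the value $G_0(0)$ at the origin, and they converge coefficientwise to $\Phi$. So the first assertion follows from Lemma~\ref{montel}.

For the second, define
$$
\Gamma F(y,w)=(1+w\,\partial_{w'})^dF(y,w')\big|_{w'=0}.
$$
This operator multiplies $w^k$ by $k!\binom dk$, so $\Gamma\Phi=S_d$.

If $F(t,w')$ is stable, then $\Im(\partial_{w'}F/F)\leq0$ on $H^2$. Since $-1/w\in H$ for $w\in H$, the operator $1+w\,\partial_{w'}$ preserves stability for each $w\in H$. Letting $w'\to0$, we see that $\Gamma F$ is stable or zero. Apply this to homogenizations, with $y$ real and fixed. Lemma~\ref{monotone} then shows that $\Gamma$ preserves the class of monotone real zero polynomials.

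If such polynomials $F^{(\nu)}$ converge locally uniformly to $\Phi$, then $\Gamma F^{(\nu)}\to S_d$ locally uniformly. As $S_d(0,0)\neq0$, Hurwitz' theorem on lines through the origin shows that $S_d$ is a monotone real zero polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rz}]
The last assertion is contained in Lemma~\ref{jensen}. For each $d\geq1$, restrict $T$ to polynomials of degree at most $d$ and homogenize, choosing the target degree $D$ large. This gives a map $T^{(d)}:\VV_{n,d}\to\VV_{m,D}$. The map $T$ preserves real zero polynomials if and only if every $T^{(d)}$ satisfies (i) of Theorem~\ref{main}. Sufficiency therefore follows from that theorem and Lemma~\ref{jensen}.

For necessity we may assume that $T$ has rank greater than one. Then so does $T^{(d)}$ for large $d$. By Lemma~\ref{normal} we may scale $T$ so that $Tp(0)=p(0)$ for all $p$. The map $\lambda$ in the proof of Theorem~\ref{main} sends $p$ to the linear part of $T(p-p(0))$, so it does not depend on $d$. Also, $\dim T^{(d)}_y(\UU)$ is non-decreasing in $d$. Hence either Case 1 occurs for all large $d$, or Case 2 does.

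In Case 1, the polynomials $P=T(1)$ and $Q=Tp^*/\lambda(p^*)$ do not depend on $d$. Here $p^*$ is any fixed polynomial with $p^*(0)=0$ and $Tp^*\neq0$. This gives (b).

In Case 2, the map $A$ of \eqref{defA} does not depend on $d$, and neither do the polynomials $G_k=T(x_i^k)/(Ay)_i^k$. Thus $T$ has the form in (c), and $S_d$ is monotone for all large $d$. By Lemma~\ref{jensen}, $\Phi\in\MM_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{diag}]
If $\gamma_\alpha=\mu_{|\alpha|}a^\alpha$, then
$$
Tp(sx)=\sum_k\mu_k\,p_k(a_1x_1,\ldots,a_nx_n)\,s^k,
$$
which proves sufficiency.

Conversely, we may scale so that $\gamma_0=1$, and we follow the preceding proof. In Case 1, $\lambda(x^\alpha)=0$ for $|\alpha|\geq2$, and hence $\gamma_\alpha=0$ for these $\alpha$. We may then take $(\mu_k)=(1,1,0,0,\ldots)$.

In Case 2, $A$ is a non-zero diagonal matrix by \eqref{defA}. So each $G_k$ is a constant $\mu_k$, and $\gamma_\alpha=\mu_{|\alpha|}a^\alpha$, where $a$ is the diagonal of $A$. Restricting $T$ to polynomials in one variable $x_i$ with $a_i\neq0$ shows that $(\mu_k)$ is a multiplier sequence.
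\end{proof}

\subsection{Second Order Operators on Cones}\label{ss33}

We write $\mathcal T_C=E+iC$ for the tube over an open convex cone $C\subseteq E$. The following facts are standard, see \cite{JT,CGT}. We include the short proof.

\begin{lemma}\label{basic}
Let $f$ be $C$-stable.
\begin{itemize}
\item[(i)] For $u\in\overline C$ we have $\Im(\partial_uf/f)\leq0$ on $\mathcal T_C$, and $\partial_uf$ is $C$-stable or zero.
\item[(ii)] If $f$ is real and $u,u'\in\overline C$, then $\partial_u\partial_{u'}\log|f|\leq0$ at all real points where $f\neq0$.
\item[(iii)] For real $x$ and $w\in C$, the polynomial $t\mapsto f(x+tw)$ has degree $\deg f$.
\item[(iv)] If $f=f_1+if_2$ with $f_1,f_2$ real, then $f_1(z)+yf_2(z)$ is $C\times\RR_{>0}$-stable.
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in C$ and $z\in\mathcal T_C$, the zeros of $s\mapsto f(z+su)$ lie in the open lower half-plane. This gives the inequality in (i), and it extends to $u\in\overline C$ by continuity. If $\partial_uf$ vanishes at a point of $\mathcal T_C$, then $\partial_uf/f$ is identically zero by the open mapping theorem.

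For (ii), differentiate $\Im(\partial_uf/f)(x+isu')\leq0$ at $s=0$ for $u'\in C$, and use continuity in $u'$.

By Hurwitz' theorem the top homogeneous part of $f$ is $C$-stable, so it does not vanish at $iw$. This is (iii).

Factoring $t\mapsto f(x+tw)$ shows that $|f(z)|\geq|f(\bar z)|$ on $\mathcal T_C$. This inequality is the same as $\Im(f_1\bar f_2)\geq0$. If $f_1+yf_2=0$ with $y\in H$, it forces $f_2=f_1=0$, which is impossible. This proves (iv).
\end{proof}

Separability enters through the next lemma.

\begin{lemma}\label{residues}
Let $\mu(\xi)=\ip{\xi}{v}+c$, where $v\in C$ and $c\in\RR\setminus\{0\}$. Let $\rho$ be a real polynomial of degree two on $E^*$ whose quadratic part $L$ is $C$-separable, and assume that $\rho\leq0$ on the real hyperplane $\mu=0$. Then $(\rho-i\kappa\mu)(\partial)f$ is $C$-stable for every real $C$-stable $f$ and every $\kappa>0$.
\end{lemma}

\begin{proof}
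The claim is clear for constant $f$, so let $\deg f\geq1$. Fix a real $x$ and $w\in C$, and restrict all functions to the line $x+tw$. Let $t_1,\ldots,t_k$ be the distinct zeros of $f$ on this line. They are real.

For $u\in\overline C$, the real rational function $R_u=\partial_uf/f$ has non-positive imaginary part on $H$. So its poles are simple and have non-negative residues. It vanishes at infinity by Lemma~\ref{basic}(iii). Since $v-\eps w\in C$ for small $\eps>0$, the residues of $R_v$ are at least $\eps$ times those of $R_w$. Hence
$$
\frac{\mu(\partial)f}{f}=c+R_v=c+\sum_{j=1}^k\frac{r_j}{t-t_j},\qquad r_j>0 .
$$
All zeros of this function are real and simple, and its derivative is negative at each of them.

Consider the real rational function
$$
\Psi=\frac{\rho(\partial)f}{\mu(\partial)f}=\frac{\rho(\partial)f/f}{c+R_v}.
$$
It is bounded at infinity because $c\neq0$. We claim that its poles are simple and have non-negative residues. There are two kinds of possible poles.

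First consider a point $t_j$. If $u,u'\in\overline C$ and $\partial_{u'}f\neq0$, then by Lemma~\ref{basic}(i)
$$
\frac{\partial_u\partial_{u'}f}{f}=\frac{\partial_u\partial_{u'}f}{\partial_{u'}f}\cdot\frac{\partial_{u'}f}{f}
$$
is a product of two functions having simple poles with non-negative residues. First order derivatives of $f$ contribute only simple poles. As $L$ is separable, we get
$$
\frac{\rho(\partial)f}{f}=\frac{A_j}{(t-t_j)^{2}}+O\big(|t-t_j|^{-1}\big),\qquad A_j\geq0.
$$
So $\Psi$ has at most a simple pole at $t_j$, with residue $A_j/r_j\geq0$.

Next consider a zero $\tau$ of $c+R_v$. At the point $x+\tau w$, the real covector $\eta=\nabla f/f$ satisfies $\mu(\eta)=0$. By hypothesis and Lemma~\ref{basic}(ii),
$$
\frac{\rho(\partial)f}{f}=\rho(\eta)+L(\partial)\log|f|\leq0
$$
at this point. Dividing by $R_v'(\tau)<0$ gives a non-negative residue.

This proves the claim, and so $\Im\Psi\leq0$ on $H$. Therefore
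$$
(\rho-i\kappa\mu)(\partial)f=(\Psi-i\kappa)\,\mu(\partial)f\neq0\qquad\text{for }t\in H.
$$
Every point of $\mathcal T_C$ has the form $x+iw$, so the lemma follows.
\end{proof}

\begin{proposition}\label{const}
Let $g$ be a complex polynomial of degree two on $E^*$ whose quadratic part $L$ is $K$-separable, and suppose that $g(-\xi)$ is $K^*$-stable. Then $g(\partial)$ preserves $K$-stability.
\end{proposition}

\begin{proof}
Write $g=\rho+i\sigma$ with $\rho,\sigma$ real, so that $\sigma$ is affine. For real $\xi$ and $\theta\in K^*$ we have $L(\theta)>0$ and
$$
g(\xi+s\theta)=L(\theta)(s-s_1)(s-s_2),\qquad \Im s_1,\Im s_2\geq0 .
$$
Comparing the coefficients of $s$ gives $\partial_\theta\sigma=-L(\theta)\Im(s_1+s_2)\leq0$.

Suppose that $\sigma$ is not constant. Then $\mu=-\sigma$ has the form $\ip{\xi}{v}+c$ with $v\in\overline K\setminus\{0\}$, and $\Im(s_1+s_2)>0$. If $\mu(\xi)=0$, then $\rho(\xi)=L(\theta)s_1s_2$. This number cannot be positive, for then $s_1$ and $s_2$ would both be real.

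Suppose that $\sigma$ is constant. Then $s_1,s_2$ are always real, so $\sigma=0$. Fix $\theta$ and put $\mu=\partial_\theta g$. By separability, $\mu$ again has the form $\ip{\xi}{v}+c$ with $v\in\overline K\setminus\{0\}$. If $\mu(\xi)=0$, then $s_1=-s_2$, and so $\rho(\xi)\leq0$.

In both cases $g=\rho-i\kappa_0\mu$ with $\kappa_0\in\{0,1\}$, and $\rho\leq0$ on the hyperplane $\mu=0$. After translating $g$ by a small real vector, which is harmless by Hurwitz' theorem, we may assume that $c\neq0$.

Let $f=f_1+if_2$ be $K$-stable, with $f_1,f_2$ real. Fix $e\in K$ and $\theta\in K^*$. For $\eps>0$ define a linear automorphism of $E\times\RR$ by
$$
J_\eps(z,y)=\big(z+\eps\ip{\theta}{z}e,\ y+\eps\ip{\theta}{z}\big).
$$
By Lemma~\ref{basic}(iv), the real polynomial $F_\eps=(f_1+yf_2)\circ J_\eps$ is stable for the cone $C=J_\eps^{-1}(K\times\RR_{>0})$. This open cone contains both $K\times\RR_{>0}$ and $(\overline K\setminus\{0\})\times\{0\}$. So Lemma~\ref{residues} applies in $E\times\RR$, and $(\rho-i\kappa\mu)(\partial_z)F_\eps(z,i)$ is $K$-stable for all $\kappa>0$. Letting $\eps\to0$ and $\kappa\to\kappa_0$ completes the proof.
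\end{proof}

For the converse we need a supply of test polynomials.

\begin{lemma}\label{kernel}
Let $K$ be classical, and let $B$ be a symmetric bilinear form on $E$ that is positive on $(\overline K\setminus\{0\})^2$. Then there is a $K$-stable polynomial $h_B$ with $h_B(z)=1-B(z,z)+O(|z|^3)$.
\end{lemma}

\begin{proof}
The map $z\mapsto B(z,\cdot)$ sends $K$ into $K^*$. So it suffices to find a $K\times K^*$-stable polynomial $h(z,\xi)$ whose terms of degree at most two are $1-\ip{\xi}{z}$, and to put $h_B(z)=h(z,B(z,\cdot))$. For a product of cones we multiply the polynomials belonging to the factors.

For positive definite matrices, including the half-line, we use the trace pairing, so that $K^*=K$. We take
$$
h=\det(I-z\xi)=\det z\,\det(z^{-1}-\xi).
$$
Here $z$ has positive definite imaginary part and $z^{-1}-\xi$ has negative definite imaginary part, so both determinants are non-zero.

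For the Lorentz cone, let $[\cdot,\cdot]$ be the bilinear form with $[z,z]=q(z)$. We use the pairing $\ip{\xi}{z}=2[\xi,z]$, so that again $K^*=K$. We take
$$
h=1-2[\xi,z]+q(z)q(\xi)=q(z)\,q\big(\xi-z/q(z)\big).
$$
The form $q$ is $K$-stable by (K3). Lemma~\ref{basic}(i), applied to $q$, shows that $\Im(-z/q(z))\in\overline K$ for $z\in\mathcal T_K$. So both factors are non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
For a polynomial $f$ put
$$
\Phi_f(z,\xi)=e^{\ip{\xi}{z}}\,T\big(e^{-\ip{\xi}{z}}f\big)=\sum_\alpha a_\alpha(z)(\partial-\xi)^\alpha f(z).
$$
Let $G_2$ be the part of $G$ of degree two in $\xi$. If (a) holds, then $G_2=\lim_{r\to\infty}r^{-2}G(z,r\xi)$ is $K\times K^*$-stable as well.

\medskip

\emph{Sufficiency.} Let $f$ be $K$-stable, and fix $z_0\in\mathcal T_K$ and $\xi_0\in\mathcal T_{K^*}$. Since $G_2$ is stable, $a(z_0)\neq0$. The polynomial $g(\xi)=G(z_0,\xi_0-\xi)/a(z_0)$ satisfies the hypotheses of Proposition~\ref{const}. As $g(0)\neq0$, the polynomial $g(\partial)f$ is non-zero, and hence it is $K$-stable. Therefore
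$$
\Phi_f(z_0,\xi_0)=a(z_0)\big(g(\partial)f\big)(z_0)\neq0 .
$$
Thus $\Phi_f$ is $K\times K^*$-stable. By Hurwitz' theorem, $Tf=\Phi_f(\cdot,0)$ is $K$-stable or zero.

\medskip

\emph{Necessity of {\rm (a)}.} Every $\xi\in\mathcal T_{K^*}$ can be written as $\theta_1-\theta_2+i\theta_3$ with $\theta_j\in K^*$. So $e^{-\ip{\xi}{z}}$ is the locally uniform limit, as $k\to\infty$, of the $K$-stable polynomials
$$
\Big(1-\frac{\ip{\theta_1}{z}}k\Big)^k\Big(1+\frac{\ip{\theta_2}{z}}k\Big)^k\Big(1-\frac{i\ip{\theta_3}{z}}k\Big)^k .
$$
Hence, for any preserver of $K$-stability,
\begin{equation}\label{exp}
\Phi_f(\cdot,\xi)\ \text{is $K$-stable or zero whenever $f$ is $K$-stable and }\xi\in\mathcal T_{K^*}.
\end{equation}
Since $G=\Phi_1$, it remains to exclude that $G(\cdot,\xi_0)\equiv0$ for some $\xi_0\in\mathcal T_{K^*}$.

Suppose that this happens. Choose $\theta\in K^*$ such that $G_2(\cdot,\theta)\not\equiv0$ and $\xi_1=\xi_0-i\theta\in\mathcal T_{K^*}$. Choose $w\in K$ and a real $x$ with $\ip{\theta}{w}=1$ and $\ip{\theta}{x}=0$, such that $G_2(x+tw,\theta)\not\equiv0$ as a polynomial in $t$. For $p\in\CC[t]$ put
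$$
Up(t)=\Phi_{p(\ip{\theta}{\cdot})}(x+tw,\xi_1).
$$
Then $U$ is a non-zero differential operator on $\CC[t]$, so it has infinite rank. By \eqref{exp} it preserves stability. By (K2) and Hurwitz' theorem, the non-zero function
$$
U(e^{-t\omega})=G(x+tw,\xi_1+\omega\theta)\,e^{-t\omega}
$$
has no zeros in $H^2$. But it vanishes for $\omega=i$, a contradiction.

\medskip

\emph{Necessity of {\rm (b)}.} Let $\theta,\theta'\in K^*$ and $z\in\mathcal T_K$. If $s\notin(-\infty,0]$, then some complex multiple of $\theta'+s\theta$ lies in $\mathcal T_{K^*}$. Also $G_2(z,\theta)$ and $G_2(z,\theta')$ are non-zero. So both zeros of $s\mapsto G_2(z,\theta'+s\theta)$ are negative, and therefore
$$
G_2(z,\theta')/G_2(z,\theta)>0.
$$
This quotient is holomorphic in $z$, hence constant. Fixing $\theta$, we conclude that $G_2=a(z)L(\xi)$, where $L$ is real and $L(\theta)=1$.

Choose a real $x$ with $a(x)\neq0$. If $f$ is $K$-stable, then so is $f_r(z)=f((z-x)/r)$ for $r>0$, and
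$$
r^2\,(Tf_r)(x+rz)\longrightarrow a(x)L(\partial)f(z)\qquad\text{as }r\to0 .
$$
So $L(\partial)$ preserves $K$-stability.

Let $B$ and $h_B$ be as in Lemma~\ref{kernel}, and consider the polynomial
$$
F(z,s)=L(\partial-s\theta)h_B(z).
$$
For $s\in H$ it is non-zero as a polynomial in $z$, since its top homogeneous part is $s^2$ times that of $h_B$. By \eqref{exp}, applied to $L(\partial)$, it has no zeros in $\mathcal T_K\times H$. Letting $z\to0$, we see that
$$
F(0,s)=s^2-L(\partial)[B(z,z)]
$$
has no zeros in $H$. Hence $L(\partial)[B(z,z)]\geq0$. Replacing $B$ by $B+\eps\,\theta\otimes\theta$ and letting $\eps\to0$, we extend this inequality to all symmetric $B$ that are non-negative on $\overline K\times\overline K$.

Finally, the pairing $(L,B)\mapsto L(\partial)[B(z,z)]$ takes the value $2B(u,u')$ on the form $\ip{\xi}{u}\ip{\xi}{u'}$. So the forms $B$ just described make up the dual of the cone of separable forms. The cone of separable forms is closed, because it is generated by a compact subset of the hyperplane $L(\theta)=1$. By the bipolar theorem, $L$ is separable.
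\end{proof}

\begin{proof}[Proof of Corollary~\ref{thresholds}]
For $0\leq\eps\leq1$ both symbols are positive on the cone and have exactly one positive eigenvalue. So they are stable by (K3). For $\eps<0$ they are positive definite, hence not stable. It remains to decide when they are separable.

In (i), pairing with $B(z,z)=\sum_{j=0}^m z_j^2$ gives $2-2m\eps$. In (ii), pairing with $B(z,z)=\tr(z^2)$ gives $2r-2r^2\eps$. So the stated upper bounds on $\eps$ are necessary.

The forms for $\eps=0$ are separable, so by convexity it suffices to check the other endpoint. In (i),
$$
\xi_0^2-\frac1m\sum_{j=1}^m\xi_j^2=\frac1m\sum_{j=1}^m(\xi_0-\xi_j)(\xi_0+\xi_j).
$$
In (ii) we follow Werner \cite{We}. The average of $\sum_{j\neq k}(e_j^*\xi e_j)(e_k^*\xi e_k)$ over all orthonormal bases $(e_j)$ equals
$$
(\tr\xi)^2-\frac{(\tr\xi)^2+\tr(\xi^2)}{r+1}=\frac{r}{r+1}\Big((\tr\xi)^2-\frac1r\tr(\xi^2)\Big).
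$$
This form is separable because the separable forms make up a closed convex cone.
\end{proof}

\section{Open Problems}\label{s4}

Theorems~\ref{main} and~\ref{rz} settle Problem~\ref{pb1}. The following related questions remain.

\begin{enumerate}
\item[(a)] Solve Problem~\ref{pb2} on the Lorentz cones for operators of order three or more. By Corollary~\ref{thresholds}, the answer cannot be stability of the symbol alone. We do not know which condition replaces separability.
\item[(b)] Extend Theorem~\ref{cone} to cones that are not classical. The only place where classicality is used is Lemma~\ref{kernel}. For a general cone one has to determine which quadratic forms occur as second order terms of $\log f$, at real points, for real $K$-stable $f$.
\item[(c)] Describe the linear maps that preserve the set of forms which are hyperbolic with respect to \emph{some} vector, when the vector is allowed to depend on the form.
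\end{enumerate}

\end{document}
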